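# Vacuum decay at the orbifold fixed points and the cutoff scale of the minimal UED model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The accepted limit $\Lambda R\lesssim5$ on the cutoff of the minimal universal extra dimension model assumes an absolutely stable electroweak vacuum. We remove this assumption. A metastable vacuum can decay through bubbles localized at an orbifold fixed point. We prove upper and lower bounds on the bounce action that both scale as $|\lambda|^{-3/2}/(\phi_\Lambda R)$, where $\phi_\Lambda$ is the largest Higgs field the theory describes. They replace the four-dimensional metastability criterion. With one-loop running, the age of the Universe alone requires $\Lambda R<11$, $12$ and $14$ for $R^{-1}=1$ TeV, $10^5$ GeV and $10^8$ GeV, whatever the potential is above the cutoff. At these radii, gauge unification is excluded even for a metastable vacuum.

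## I. Introduction

The measured Higgs and top quark masses indicate that the vacuum of the Standard Model (SM) is metastable, with a lifetime far beyond the age of the Universe [1,2]. The instability appears much earlier in the minimal universal extra dimension (UED) model [3], where all SM fields propagate on an orbifold $S^1/\mathbb Z_2$ of radius $R$. The Kaluza–Klein (KK) towers turn the renormalization group (RG) running into a power law [4–6], and the KK top quarks quickly drive the Higgs self-coupling $\lambda$ negative.

Blennow, Melbéus, Ohlsson and Zhang [7] showed that requiring $\lambda>0$ up to the cutoff $\Lambda$ allows at most five KK levels and rules out gauge unification. Similar limits were obtained after the Higgs discovery [8,9] and extended to six dimensions [9]. The result $\Lambda R\lesssim5$ is the one used in phenomenology, sometimes as though it were a limit on the lifetime [10].

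However, absolute stability is not an observational requirement, and the SM itself appears to violate it. Reference [7] notes this gap and expects, from the four-dimensional criterion of Ref. [1], that metastability would relax the limit only slightly. That criterion describes bubbles that are uniform along the extra dimension. To our knowledge, the lifetime of the UED vacuum has not been studied in the five-dimensional theory.

In this paper, we bound the five-dimensional bounce action from both sides. The resulting criterion holds for a bulk Higgs field with any potential and at any $R$. We then derive limits on $\Lambda R$ from the lifetime alone. They do not lower the number five, which rests on a stronger hypothesis. They are limits that survive without that hypothesis, and they suffice to extend the no-go result for unification to metastable vacua.

Decay with a compact dimension has been studied in other settings [11,12], and the KK-summed potential of a $U(1)$ model was computed in Ref. [13]. We use the variational principle of Coleman, Glaser and Martin [14]. Lower bounds on bounce actions in non-compact space were given in Ref. [15].

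Section II relates the running coupling to the Higgs potential, and Sec. III contains the bounds on the action. In Secs. IV and V, we apply them to the cutoff and to the gauge couplings. We conclude in Sec. VI. The beta functions and the estimates of their solutions are given in two appendices.

## II. Renormalization group running and the Higgs potential

We write the quartic potential as $\lambda|H|^4=\lambda\phi^4/4$, so the coupling of Ref. [7] is $4\lambda$. The electroweak scale is negligible for the fields considered below. Each coupling $P$ runs according to

$$
16\pi^2\frac{dP}{dt}=\beta_P+s\tilde\beta_P,\qquad t=\ln(\mu R),\qquad s=\lfloor\mu R\rfloor . \tag{1}
$$

Above the first threshold, we also use $\tau=\int_0^t s\,dt'=s\ln(\mu R)-\ln s!$.

A lifetime calculation needs the relation between $\mu$ and $\phi$. With power-law running, a factor of order one in this relation matters, so we fix it from the top quark loop.

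In a constant background, the top tower has twelve degrees of freedom of squared mass $m^2+n^2/R^2$ for each $n\in\mathbb Z$, where $m=y_t\phi/\sqrt2$. We renormalize the zero mode in the $\overline{\rm MS}$ scheme at the scale $R^{-1}$ and require the KK modes to decouple at small $m$. The one-loop potential then obeys

$$
\frac{d^2V_t}{d(m^2)^2}=-\frac{3}{8\pi^2}\Big[\ln(m^2R^2)+2\sum_{n\ge1}\ln\Big(1+\frac{m^2R^2}{n^2}\Big)\Big]
=-\frac{3}{4\pi^2}\ln\frac{\sinh\pi mR}{\pi}. \tag{2}
$$

The sum converges, so no regulator is needed. Integrating twice gives the effective quartic coupling at large $mR$,

$$
\lambda_{\rm eff}=\lambda(R^{-1})-\frac{3y_t^4}{8\pi^2}\Big[\frac{8\pi}{15}\,mR-\ln2\pi+O\big((mR)^{-2}\big)\Big]. \tag{3}
$$

To the same order, Eq. (1) gives Eq. (3) with the bracket replaced by $t+2\tau$. By Stirling's formula, $t+2\tau=2\mu R-\ln2\pi+O(1/\mu R)$. The two expressions agree, including the constant, for $\mu=4\pi m/15$. We therefore use the RG-improved potential

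$$
V(\phi)=\frac{\lambda(\mu)}{4}\phi^4,\qquad \mu=\frac{4\pi}{15}\,\frac{y_t(\mu)\,\phi}{\sqrt2}. \tag{4}
$$

A cutoff $\Lambda$ then means that Eq. (4) holds up to the field

$$
\phi_\Lambda=\frac{15\sqrt2}{4\pi}\,\frac{\Lambda}{y_t(\Lambda)}\simeq\frac{1.688\,\Lambda}{y_t(\Lambda)}. \tag{5}
$$

We work at the order of Refs. [7–9], with one-loop running and no higher-dimensional operators. We use a canonical kinetic term for $\phi$. We also neglect boundary terms, which vanish at $\Lambda$ in the minimal model and grow only logarithmically below it.

## III. Decay of a metastable vacuum on the orbifold

Let $0\le y\le\pi R$ be the fifth coordinate, and let $\langle\cdot\rangle$ denote the average over $y$. The Euclidean action is $T+W$, where

$$
T=\Big\langle\int d^4x\,\tfrac12(\partial_\mu\phi)^2\Big\rangle,\qquad
W=\Big\langle\int d^4x\,\big[\tfrac12(\partial_y\phi)^2+V(\phi)\big]\Big\rangle . \tag{6}
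$$

Dilating the four non-compact coordinates by a factor $b$ changes the action to $b^2T+b^4W$. For $W<0$, its maximum over $b$ is $T^2/(4|W|)$. Every bounce sits at this maximum, and a minimizer of the ratio becomes a bounce after a dilation [14]. The semiclassical decay exponent [16] is thus

$$
B=\inf_{W<0}\frac{T^2}{4|W|}. \tag{7}
$$

The Neumann conditions at the fixed points are the natural boundary conditions of this problem, so they need not be imposed on trial functions.

We first bound $B$ from above. Suppose that $V(\phi)\le\frac14\lambda_+(\phi/\phi_\Lambda)\,\phi^4$ for $0\le\phi\le\phi_\Lambda$, where the function $\lambda_+$ satisfies $\lambda_+\ge-\lambda_m$. Define

$$
\bar\lambda=-\frac7{12}\lambda_+(1)-\frac{35}{36}\int_0^1\lambda_+(z)\,z^{4/3}dz,\qquad
\rho^2=\frac{21}{2\bar\lambda\phi_\Lambda^2}. \tag{8}
$$

The weights in $\bar\lambda$ add up to one, so $\bar\lambda\le\lambda_m$. We claim that if $\bar\lambda>0$ and $(\rho/\pi R)^4\le\bar\lambda/\lambda_m$, then

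$$
\boxed{\,B\le\frac{42\pi}{5\bar\lambda}\,\frac{\rho}{R}<\frac{85.6}{\bar\lambda^{3/2}\,\phi_\Lambda R}\,} \tag{9}
$$

for any form of the potential above $\phi_\Lambda$.

To prove this, we center a bubble on the fixed point $y=0$. With $r^2=x_\mu x_\mu+y^2$, we take

$$
\phi=\phi_\Lambda\min\big(1,\rho^3/r^3\big). \tag{10}
$$

This field never exceeds $\phi_\Lambda$. Replacing $V$ by its upper bound can only increase $W$, so we make this replacement.

Consider first Eq. (10) on all of $\mathbb R^5$, where the unit sphere has area $\Omega=8\pi^2/3$. The gradient integral is

$$
T_5=\Omega\int_\rho^\infty\frac92\,\frac{\phi_\Lambda^2\rho^6}{r^8}\,r^4dr=\frac32\,\Omega\,\phi_\Lambda^2\rho^3 . \tag{11}
$$

With $z=\rho^3/r^3$, the potential integral is

$$
\frac{\Omega\phi_\Lambda^4\rho^5}{4}\Big[\frac{\lambda_+(1)}5+\frac13\int_0^1\lambda_+(z)z^{4/3}dz\Big]
=-\frac3{35}\,\Omega\bar\lambda\phi_\Lambda^4\rho^5=-\frac35\,T_5 . \tag{12}
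$$

By symmetry, each of the five directions carries one fifth of $T_5$. The half-space $y\ge0$ therefore contributes $2T_5/5$ to $\pi R\,T$ and $-T_5/5$ to $\pi R\,W$.

It remains to remove the region $y>\pi R$. This lowers $T$. In that region, $r\ge y>\rho$, and

$$
\frac{\lambda_m\phi^4/4}{(\partial_y\phi)^2/2}=\frac{\lambda_m\phi_\Lambda^2\rho^6}{18\,r^2y^2}
\le\frac7{12}\,\frac{\lambda_m}{\bar\lambda}\Big(\frac{\rho}{\pi R}\Big)^4<1 . \tag{13}
$$

The integrand of $W$ is thus positive there, and removing the region lowers $W$ as well. Hence $T\le2T_5/(5\pi R)$ and $W\le-T_5/(5\pi R)$. Equation (7) gives $B\le T_5/(5\pi R)$, which is Eq. (9).

Next, we bound $B$ from below. Suppose that $V\ge-U$ for all $\phi$, where $U=\frac14\lambda_0\min(|\phi|,\phi_\Lambda)^4$ and $\lambda_0>0$. In particular, the physics above the cutoff does not deepen the potential further. Then

$$
B\ge\frac{8\pi^2}{3\lambda_0}\,\frac{1}{1+\frac43MR},\qquad M=\sqrt{2\lambda_0}\,\phi_\Lambda . \tag{14}
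$$

For the proof, define $Q(y)=\big(\int d^4x\,U\big)^{1/2}$. We apply the sharp Sobolev inequality [17],

$$
\int d^4x\,\phi^4\le\frac{3}{32\pi^2}\Big[\int d^4x\,(\partial_\mu\phi)^2\Big]^2,
$$

at each $y$. Taking the square root and averaging gives $\langle Q\rangle^2\le3\lambda_0T^2/(32\pi^2)$.

Since $|d\sqrt U/d\phi|\le\sqrt{\lambda_0}\,\phi_\Lambda$, the Cauchy–Schwarz inequality gives $Q'^2\le M^2\int d^4x\,\frac12(\partial_y\phi)^2$. Following an argument of Nash [18], we expand $Q=\langle Q\rangle+\sum_{n\ge1}q_n\cos(ny/R)$ and note that $Q\ge0$ implies $|q_n|\le2\langle Q\rangle$. Therefore,

$$
-W\le\Big\langle Q^2-\frac{Q'^2}{M^2}\Big\rangle
\le\langle Q\rangle^2\Big[1+2\sum_{1\le n\le MR}\Big(1-\frac{n^2}{M^2R^2}\Big)\Big]
\le\langle Q\rangle^2\Big(1+\frac43MR\Big). \tag{15}
$$

Inserting these estimates in Eq. (7) proves Eq. (14).

For a constant negative coupling and large $\phi_\Lambda R$, the two bounds confine $B|\lambda|^{3/2}\phi_\Lambda R$ between $13.9$ and $85.6$. The scaling in Eq. (9) is therefore optimal. Since $42\pi/5$ and $8\pi^2/3$ differ by only $0.3\%$, Eq. (9) is essentially the four-dimensional action $8\pi^2/(3|\lambda|)$ reduced by the factor $\rho/R$.

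Two consequences follow. First, $B\to0$ as $\phi_\Lambda\to\infty$ for any fixed negative $\lambda$. Unlike in four dimensions, no value of $|\lambda|$ is small enough to be safe on its own. Second, Eq. (14) diverges as $\lambda_0\to0$. A cutoff just above the stability limit therefore allows a long-lived vacuum, so the stability limit is not a limit on the lifetime.

The expected number of bubbles in our past light cone is about $0.15\,(H_0\rho)^{-4}e^{-B}$, with $H_0=1.44\times10^{-42}$ GeV [2]. For $\rho<R$, our vacuum can have survived only if

$$
B\gtrsim B_c=\ln\frac{0.15}{(H_0R)^4},\qquad\text{and hence}\qquad
\bar\lambda^{3/2}\phi_\Lambda R\lesssim\frac{85.6}{B_c}\approx0.2 . \tag{16}
$$

This is the five-dimensional metastability criterion.

## IV. Running of the Higgs self-coupling and bounds on the cutoff

We take the central SM couplings of Huang and Zhou [19], listed in Table I. For $R^{-1}=1$ TeV, we evolve the first row upward with Eq. (1) at $s=0$.

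| $\mu$ [GeV] | $246\,y_t/\sqrt2$ | $g_3$ | $g_2$ | $g_1$ | $\lambda$ |
|---|---|---|---|---|---|
| $173.1$ | 161.98 | 1.1618 | 0.64765 | 0.358545 | 0.12607 |
| $10^5$ | 123.77 | 0.8711 | 0.61644 | 0.372179 | 0.04993 |
| $10^8$ | 102.49 | 0.7182 | 0.58690 | 0.388806 | 0.01525 |

*Table I. Input values. Here $g_1$ is the hypercharge coupling.*

In Appendix B, we prove that $\lambda(\mu)$ lies below the decreasing polygon through the points $(\mu R,\lambda)=(n,\lambda_n)$ of Table III. The proof uses differential inequalities and no numerical integration. Below $R^{-1}$, we only need $\lambda\le0.14$, which holds above $M_Z$ [19].

The polygon is negative at $\mu R=6$, $6$ and $4$ for the three radii. This confirms, with current inputs, that an absolutely stable vacuum allows at most five KK levels.

Now let $\Lambda=N/R$. Because $y_t$ decreases with $\mu$, Eq. (4) assigns to the field $z\phi_\Lambda$ a scale $\mu\ge z\Lambda$. We may therefore take $\lambda_+(z)$ to be the polygon evaluated at $\mu R=zN$, and $0.14$ for $z<1/N$. We integrate Eq. (8) by parts and use the convexity of $z^{7/3}$ on each segment. With $\omega_n=\frac5{12}(n/N)^{7/3}$, this gives

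$$
\bar\lambda\ge-\lambda_N-\sum_{n=1}^{N-1}(\lambda_n-\lambda_{n+1})\,\frac{\omega_n+\omega_{n+1}}2-(0.14-\lambda_1)\,\omega_1 . \tag{17}
$$

Appendix B also bounds $y_t^2(\Lambda)$ from above, which bounds $\phi_\Lambda$ from below through Eq. (5). The results are collected in Table II. In each case, $\rho<0.6R$ and $\bar\lambda/\lambda_m>0.7$, so Eq. (9) applies.

| $R^{-1}$ | $N$ | $\bar\lambda\ge$ | $y_t^2(\Lambda)\le$ | $\phi_\Lambda R\ge$ | $B\le$ | $B_c$ |
|---|---|---|---|---|---|---|
| 1 TeV | 11 | 0.0397 | 0.435 | 28.1 | 386 | 411 |
| $10^5$ GeV | 12 | 0.0319 | 0.311 | 36.3 | 414 | 429 |
| $10^8$ GeV | 14 | 0.0266 | 0.220 | 50.3 | 393 | 457 |

*Table II. Upper bounds on the decay exponent for $\Lambda R=N$.*

All three exponents lie below $B_c$. The same trial bubble is available for any larger cutoff. We conclude that

$$
\boxed{\;\Lambda R<11,\ 12,\ 14\qquad\text{for}\qquad R^{-1}=1\ {\rm TeV},\ 10^5\ {\rm GeV},\ 10^8\ {\rm GeV}\;} \tag{18}
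$$

with no assumption of absolute stability. The bubble has $\rho\approx6/\Lambda$, so it is well above the cutoff length. Stabilizing the potential above $\phi_\Lambda$ cannot remove this decay channel.

The localization of the bubble is essential to these exclusions. At the couplings $\lambda_N$ of Table III, the four-dimensional action $8\pi^2/(3|\lambda_N|)$ is $486$, $648$ and $869$. Each of these values exceeds $B_c$.

## V. Running of the gauge couplings

The gauge couplings are given by

$$
\frac1{g_i^2(\mu)}=\frac1{g_i^2(R^{-1})}-\frac{b_it+\tilde b_i\tau}{8\pi^2}, \tag{19}
$$

with the coefficients of Appendix A. Let $\alpha_1=\frac53g_1^2/4\pi$ and $\alpha_{2,3}=g_{2,3}^2/4\pi$. The differences $\alpha_i^{-1}-\alpha_j^{-1}$ with $i<j$ are positive at low energies and decrease monotonically. It is therefore enough to evaluate them at the limits in Eq. (18):

$$
(\alpha_1^{-1},\alpha_2^{-1},\alpha_3^{-1})=
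\begin{cases}
(44.5,\ 30.4,\ 17.5), & R^{-1}=1\ {\rm TeV},\\
(40.1,\ 32.5,\ 23.2), & R^{-1}=10^5\ {\rm GeV},\\
(33.0,\ 35.6,\ 32.0), & R^{-1}=10^8\ {\rm GeV}.
\end{cases} \tag{20}
$$

For the first two radii, no two couplings meet below any allowed cutoff. For the third, $\alpha_1$ and $\alpha_2$ can cross, but neither reaches $\alpha_3$. Thus, metastability does not restore unification at any of the three radii.

## VI. Summary and conclusions

We have bounded the decay exponent of a bulk Higgs field on $S^1/\mathbb Z_2$ from above and below, and obtained the metastability criterion (16). In the minimal UED model, it yields the limits (18). The cutoff limit and the no-go result of Ref. [7] thereby acquire versions that require only that our vacuum has survived.

Equations (9) and (14) hold for any radius and any potential satisfying their hypotheses. Equation (18) has been established at three radii, for central inputs. Other radii can be treated by the same steps. The last KK level lowers the bound on $B$ by $14$–$34\%$, so errors of this size in $B$ move the limits by about one level.

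Like the stability limit, Eq. (18) is a one-loop statement about the minimal model. The expansion parameter $3(2N+1)g_3^2/16\pi^2$ is $0.2$–$0.3$ at our limits, and unitarity also restricts the number of perturbative KK levels [20]. Higher orders may therefore be sizable, and power corrections depend on the ultraviolet completion [21]. In particular, an operator $c|H|^6/\Lambda^2$ shifts the effective coupling by $c\phi^2/2\Lambda^2$. A coefficient $c\sim10^{-2}$ would affect both our limits and the stability limit. Any such correction to the potential can be inserted directly in Eq. (8).

## Appendix A: One-loop beta functions

We use the beta functions of Refs. [5,6], as collected in Ref. [7], and keep only the top Yukawa coupling. The gauge coefficients are $b_i=(\frac{41}6,-\frac{19}6,-7)$ and $\tilde b_i=(\frac{27}2,\frac76,-\frac52)$. With $\ell=16\pi^2$, $u=y_t^2$ and $a=g_3^2$, the remaining equations are

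$$
\ell\,\frac{d\ln u}{dt}=-K,\qquad K=\Big(16+\frac{56}3s\Big)a-(9+15s)u+e_0+se_1, \tag{A1}
$$

$$
\ell\,\frac{d\lambda}{dt}=-F,\qquad F=6(2s+1)u(u-2\lambda)+(s+1)(E-24\lambda)\lambda-\Big(\frac38+\frac s2\Big)G, \tag{A2}
$$

where

$$
e_0=\tfrac92g_2^2+\tfrac{17}6g_1^2,\qquad e_1=\tfrac{15}4g_2^2+\tfrac{101}{36}g_1^2,
$$

$$
E=9g_2^2+3g_1^2,\qquad G=3g_2^4+2g_2^2g_1^2+g_1^4 .
$$

## Appendix B: Bounds on the running couplings

Consider an interval of length $\Delta$ in $t$ on which $s$ is constant. The gauge couplings are monotonic there and are known from Eq. (19). Define $K_+$ and $F_-$ by using the largest values of $g_1$ and $g_2$ on the interval in $e_0$, $e_1$ and $G$. In $E$, use their smallest values when $\lambda>0$ and their largest values when $\lambda<0$.

Assign pairs $(u_n,\lambda_n)$ and $(u_{n+1},\lambda_{n+1})$ to the two ends, with $\delta=\ln(u_n/u_{n+1})>0$ and $u_{n+1}>\lambda_n>\lambda_{n+1}$. Suppose that, at both ends,

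$$
K_++\frac{9+15s}8\,u_n\delta^2\le\frac{\ell\delta}{\Delta},\qquad
\frac{F_-}{u^2}\ge\frac{\ell(\lambda_n-\lambda_{n+1})}{\Delta\,u_nu_{n+1}} . \tag{B1}
$$

Let $\hat u=u_ne^{-\delta(t-t_n)/\Delta}$. Let $\hat\lambda=\beta\hat u^2-\gamma$, with $\beta>0$ and $\gamma$ fixed by the two end values. We claim that if $u\ge\hat u$ and $\lambda\le\hat\lambda$ at the start of the interval, then both inequalities hold throughout.

The function $a(t)$ is convex and so lies below its chord. The function $\hat u$ lies at most $u_n\delta^2/8$ below its own chord. The first condition in Eq. (B1) therefore gives $K(\hat u)\le\ell\delta/\Delta$ on the whole interval. Thus $\hat u$ is a subsolution of Eq. (A1), and $u\ge\hat u$.

Next, set $v=1/\hat u$. For fixed $E$ and $G$,

$$
\begin{aligned}
\frac{F(\hat u,\hat\lambda)}{\hat u^2}={}&6(2s+1)\Big(1-\frac{2\beta}v+2\gamma v\Big)+(s+1)\Big(E\beta+48\beta\gamma-\frac{24\beta^2}{v^2}\Big)\\
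&-\Big[(s+1)(E\gamma+24\gamma^2)+\Big(\frac38+\frac s2\Big)G\Big]v^2 .
\end{aligned} \tag{B2}
$$

The square bracket is positive, because $E\gamma+24\gamma^2\ge-E^2/96\ge-9G/32$. Hence Eq. (B2) is concave in $v$, and the second condition in Eq. (B1) extends from the ends to the whole interval. Using $u_n^2-u_{n+1}^2=2u_nu_{n+1}\sinh\delta\ge2u_nu_{n+1}\delta$, we obtain

$$
-\ell\,\frac{d\hat\lambda}{dt}=\frac{2\ell\beta\delta}{\Delta}\,\hat u^2\le F(\hat u,\hat\lambda)\le F(u,\hat\lambda). \tag{B3}
$$

The last step holds because $F$ increases with $u$ for $u>\lambda$. Thus $\hat\lambda$ is a supersolution of Eq. (A2), which proves the claim. Since $\hat\lambda$ is convex in $\mu$, it lies below the straight line joining its end values.

Consecutive rows of Table III satisfy Eq. (B1) with $s=n$ and $\Delta=\ln(1+1/n)$. The row $n=0$ refers to $\mu=173.1$ GeV, and the step from it has $s=0$ and $\Delta=1.7539$.

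As an example, take the step from $n=1$ to $n=2$ for $R^{-1}=1$ TeV. The left side of the first condition is $25.42$ and $23.97$ at the two ends, against $25.44$ on the right. The left side of the second is $12.75$ and $13.5$, against $12.70$.

| $n$ | $u_n$ (1 TeV) | $\lambda_n$ | $u_n$ ($10^5$ GeV) | $\lambda_n$ | $u_n$ ($10^8$ GeV) | $\lambda_n$ |
|---|---|---|---|---|---|---|
| 0 | 0.8671 | 0.1261 | | | | |
| 1 | 0.7250 | 0.0975 | 0.5062 | 0.0500 | 0.3471 | 0.0153 |
| 2 | 0.6484 | 0.0713 | 0.4675 | 0.0360 | 0.3274 | 0.0086 |
| 3 | 0.5923 | 0.0491 | 0.4377 | 0.0238 | 0.3117 | 0.0027 |
| 4 | 0.5455 | 0.0296 | 0.4119 | 0.0128 | 0.2978 | −0.0026 |
| 5 | 0.5045 | 0.0123 | 0.3887 | 0.0029 | 0.2850 | −0.0074 |
| 6 | 0.4678 | −0.0031 | 0.3674 | −0.0060 | 0.2730 | −0.0117 |
| 7 | 0.4345 | −0.0167 | 0.3476 | −0.0140 | 0.2616 | −0.0155 |
| 8 | 0.4040 | −0.0286 | 0.3290 | −0.0210 | 0.2508 | −0.0189 |
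| 9 | 0.3760 | −0.0387 | 0.3116 | −0.0271 | 0.2405 | −0.0218 |
| 10 | 0.3501 | −0.0472 | 0.2951 | −0.0324 | 0.2306 | −0.0243 |
| 11 | 0.3262 | −0.0542 | 0.2795 | −0.0369 | 0.2211 | −0.0264 |
| 12 | | | 0.2648 | −0.0406 | 0.2120 | −0.0281 |
| 13 | | | | | 0.2032 | −0.0294 |
| 14 | | | | | 0.1947 | −0.0303 |

*Table III. Bounds $y_t^2\ge u_n$ and $\lambda\le\lambda_n$ at $\mu=n/R$, for three values of $R^{-1}$.*

Finally, we bound $u$ from above. Between $173.1$ GeV and 1 TeV, we have $a\ge1.1156$, $u\le0.8672$ and $e_0\ge2.19$. Hence $K\ge12.23$ and $u(1\ {\rm TeV})\le0.757$. For all three radii, it follows that $u/a\le0.68$ at $\mu=R^{-1}$.

This inequality persists above $R^{-1}$. Indeed, at $u/a=0.68$ and for $s\ge1$,

$$
\ell\,\frac{d\ln(u/a)}{dt}\le(4.12-3.46s)\,a-e_0-se_1<0 . \tag{B4}
$$

Since $e_0\ge e_1\ge1.7$ in the ranges considered, Eq. (A1) gives $K\ge(s+1)[8.46\,a(\Lambda)+1.7]$. In particular, $y_t$ decreases with $\mu$. Integrating up to $\Lambda=N/R$, we find

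$$
y_t^2(\Lambda)\le y_t^2(R^{-1})\exp\Big\{-\frac{8.46\,a(\Lambda)+1.7}{16\pi^2}\,\big[(N+1)\ln N-\ln N!\big]\Big\}. \tag{B5}
$$

With $a(\Lambda)=0.7195$, $0.5407$ and $0.3929$, this gives the values in Table II.
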